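\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[equation]{Problem}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\HG}{\mathcal{H}ilb^{Gor}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\codim}{codim}

\title{Gorenstein loci of Hilbert schemes of points\\ via integral closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

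\begin{document}
\maketitle

\begin{abstract}
We prove that over any field all finite Gorenstein subschemes of $\A^4$ of degree at most $47$, and of $\A^5$ of degree at most $23$, are smoothable. The previously known bound was $14$, in characteristic other than $2$ and $3$. We also list the components of the Gorenstein locus of the Hilbert scheme of at most $19$ points, in every dimension and characteristic. The main tool is a pair of conditions, valid in all degrees, on the integral closure of a Gorenstein ideal that is not a limit of reducible schemes.

\medskip\noindent
\textbf{Keywords:} Hilbert scheme, Gorenstein algebra, smoothability, integral closure, linkage, apolarity.
\end{abstract}

\section{Introduction}

Finite Gorenstein subschemes of $\A^n$ of degree $r$ form an open subset $\HG_r(\A^n)$ of the Hilbert scheme of points. Its components matter both for deformations of finite algebras and for equations of secant varieties. This paper concerns the following question:
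\begin{center}
\emph{For which $n$ and $r$ is every finite Gorenstein subscheme of $\A^n$ of degree $r$ smoothable?}
\end{center}

\subsection{Overview and main results}

The main theorem of Jelisiejew's thesis \cite[Theorem~6.1]{J}, obtained with Casnati and Notari \cite{CJN}, assumes that the characteristic is not $2$ or $3$. It says that a Gorenstein scheme of degree at most $14$ is smoothable, unless it is local with Hilbert function $(1,6,6,1)$. We remove the assumption on the characteristic and enlarge the range of degrees.

\begin{theorem}\label{thm:main}
Let $\kk$ be any field and let $R\subset\A^n_\kk$ be a finite Gorenstein scheme of degree $r$. Then $R$ is smoothable in each of the following cases:
\begin{enumerate}
\item $n\le 4$ and $r\le 47$,
\item $n=5$ and $r\le 23$,
\item $n$ is arbitrary and $r\le 13$.
\end{enumerate}
If $r=14$ and $R$ is not smoothable, then $R_{\bar\kk}$ is local with Hilbert function $(1,6,6,1)$.
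\end{theorem}

From now on $\kk$ is algebraically closed, of any characteristic. Let $\mathcal Z_m\subset\HG_r(\A^n)$ be the closure of the locus of disjoint unions of a local scheme with Hilbert function $(1,m,m,1)$ and $r-2m-2$ reduced points.

\begin{theorem}\label{thm:components}
For $r\le19$ the irreducible components of $\HG_r(\A^n)$ are the smoothable component, the locus $\mathcal Z_6$ if $n\ge6$ and $r\ge14$, and the locus $\mathcal Z_8$ if $n\ge8$ and $r\ge18$.
\end{theorem}

A local scheme is \emph{cleavable} if it is a limit of reducible schemes, and \emph{uncleavable} otherwise. The theorems above rest on the following result, which has no restriction on the degree. A bar denotes integral closure.

\begin{theorem}\label{thm:structure}
Let $A=\kk[[x_1,\dots,x_n]]/I$ be an uncleavable finite Gorenstein algebra, $A\ne\kk$. Then
\begin{enumerate}
\item $I:\bar I\subset\bar I$; in particular $\dim_\kk A$ is at least twice the colength of $\bar I$,
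\item $\qq:I\subset\bar\qq$ for every parameter ideal $\qq\subset I$.
\end{enumerate}
\end{theorem}

We prove it in Section~\ref{sec:structure}. In Section~\ref{sec:colength} a Brian\c con--Skoda argument turns it into a count of lattice points. Sections~\ref{sec:compressed} and~\ref{sec:small} treat the remaining algebras, and Section~\ref{sec:proofs} concludes the proofs. In Section~\ref{sec:example} we also lower the known degree of reducibility in $\A^4$ from $140$ to $138$.

\subsection{Application to secant varieties}

Over $\mathbb C$, suppose that $d\ge2r$ and that all Gorenstein subschemes of $\PP^n$ of degree at most $r$ are smoothable. Then $\sigma_r(\nu_d(\PP^n))$ is cut out, as a set, by the minors of size $r+1$ of the middle catalecticant \cite{BB}. Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}
Over $\mathbb C$ and for $d\ge 2r$, these minors define $\sigma_r(\nu_d(\PP^4))$ for $r\le47$ and $\sigma_r(\nu_d(\PP^5))$ for $r\le23$, set-theoretically.
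\end{corollary}

\subsection{A brief historical survey}

The nonsmoothable algebras with Hilbert function $(1,6,6,1)$ were found by Iarrobino and Emsalem \cite{IE}. Szafarczyk \cite{Sz} showed that the function $(1,m,m,1)$ gives a component for every $m\ge8$. For $m=7$ these algebras are smoothable in characteristic $\ne2,3$, by a computer-assisted argument of Bertone, Cioffi and Roggero \cite{BCR}. Dimension counts in the style of Iarrobino \cite{Ia} give reducibility for $n=4$, $r\ge140$ and for $n=5$, $r\ge42$, see \cite[Proposition~6.2]{BB}. Oszer \cite{O} recently proved that the Gorenstein locus can be nonreduced, and his introduction still records $13$ and $14$ as the known bounds for irreducibility. Characteristics $2$ and $3$ are left open in \cite{BJ}.

Several of our tools have older sources. Splitting off a point along a curve is the idea behind the ray families of \cite{CJN}. We use linkage as in \cite{PS}. Lemma~\ref{lem:weights} adapts the Frobenius proof of the Brian\c con--Skoda theorem \cite{HH} and the description of monomial multiplier and test ideals \cite{Ho,HY}. Section~\ref{sec:compressed} uses Terracini's lemma and Gale duality \cite{EP}. The case $U=V$ of Lemma~\ref{lem:rankone} is a characteristic-free form of a known bound on the Hankel index of the quadratic Veronese variety, compare \cite{BSV}.

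\subsection{Open problems}

We do not determine the first reducible degree in four or five variables.

\begin{problem}
Let $r_n$ be the least $r$ such that $\HG_r(\A^n)$ is reducible. We have $r_n=14$ for $n\ge6$, while $48\le r_4\le138$ and $24\le r_5\le42$. What are $r_4$ and $r_5$?
\end{problem}

Our estimates stop at two explicit candidates for $\bar I$. One is spanned by the monomials of weight at least $4$ for the weights $(1,1,1,2)$. The other is spanned by those of weight at least $3$ for the weights $(1,1,1,2,2)$.

\section{Preliminaries}

Smoothability is independent of the embedding into affine space, is unaffected by field extensions, and can be checked on connected components \cite[Chapter~5]{J}. Cleavability is also independent of the embedding, and a local limit of cleavable schemes is cleavable \cite[Chapter~6]{J}. Complete intersections are smoothable, so those of degree at least two are cleavable.

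Let $S=\kk[x_1,\dots,x_n]$, let $S_j$ be the space of forms of degree $j$, and let $\mm$ be the ideal of the origin. We identify $\mm$-primary ideals of $S$ with those of its completion.

\paragraph{Dual generators.}
A linear form $\varphi$ on $S$ defines the bilinear form $(a,b)\mapsto\varphi(ab)$. We write $\rk\varphi$ for its rank and $\rk(\varphi|N)$ for the rank of its restriction to a subspace $N\subset S$. Its radical is an ideal $\Ann\varphi$. If $\rk\varphi=r<\infty$, then $S/\Ann\varphi$ is Gorenstein of degree $r$. Every finite Gorenstein quotient of $S$ arises from such a \emph{dual generator} $\varphi$. For an ideal $J$ put
\[
J^\perp=\{a\in S\mid \varphi(aJ)=0\}=\Ann\varphi:J.
\]
We call $J$ \emph{coisotropic} if $J^\perp\subset J$. Linear algebra gives
\begin{equation}\label{eq:rank}
\rk\varphi\le 2\codim N+\rk(\varphi|N).
\end{equation}
When $\rk\varphi$ is finite and $N$ is an ideal, equality holds exactly when $N$ is coisotropic.

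Consider a family of linear forms over an integral base, all of rank at most $r$. Near a member of rank $r$, the quotients $S/\Ann\varphi$ form a finite flat family. Indeed, any $r$ polynomials with invertible Gram matrix are a basis of it.

\begin{lemma}\label{lem:limit}
Let $\varphi$ be a dual generator of an algebra $A$ of degree $r\ge2$ supported at the origin. Let $\varphi_t\colon S\to\kk[[t]]$ be linear with $\varphi_0=\varphi$. Suppose that over $K=\kk((t))$ we have
\[
\varphi_t=\chi+\sum_{i=1}^N c_i\ev_{p_i},\qquad N\ge1,\quad p_i\in K^n\setminus\{0\},
\]
where $\chi$ vanishes on a power of $\mm$ and $\rk\chi+N\le r$. Then $A$ is cleavable.
\end{lemma}

\begin{proof}
We have $\rk\varphi_t\le r$, so $\varphi_t$ defines a flat deformation of $A$. Its generic fiber has degree $r$ and lies in the union of the points $p_i$ and the scheme defined by $\chi$. This union has degree at most $r$. So it equals the fiber, which is therefore reducible.
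\end{proof}

\paragraph{Integral closure.}
An \emph{arc} is a homomorphism $\gamma\colon S\to\kk[[t]]$ with $0\ne\gamma(\mm)\subset(t)$. We write $\gamma(h)=\sum\gamma_i(h)t^i$ and denote the order of this series by $\ord_\gamma h$. A \emph{parameter ideal} is an $\mm$-primary ideal generated locally by $n$ elements. We use three standard facts about an $\mm$-primary ideal $J$, see \cite[Chapters~6, 8, 11]{HS}.
\begin{enumerate}
\item We have $h\in\bar J$ if and only if $\ord_\gamma h\ge\ord_\gamma J$ for all arcs $\gamma$.
\item Any $n$ general linear combinations of generators of $J$ define a parameter ideal $\qq$ which is a \emph{reduction} of $\bar J$, that is, $\bar J^{c+1}=\qq\bar J^c$ for some $c$. The colength of $\qq$ is the multiplicity $e(J)$.
\item (Rees) If $J\subset L\subset\mm$ and $L\not\subset\bar J$, then $e(L)<e(J)$.
\end{enumerate}

\section{Integral closure of uncleavable ideals}\label{sec:structure}

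In this section $A=S/I$ is supported at the origin and uncleavable, of degree $r\ge2$, with dual generator $\varphi$. Let $J$ be a coisotropic ideal, $\gamma$ an arc and $e=\ord_\gamma J$. We say that $u\in S$ \emph{represents $\gamma$ on $J$} if
\[
\varphi(uh)=\gamma_e(h)\quad\text{for all }h\in J.
\]
Such a $u$ exists exactly when $\ord_\gamma I>e$. It is unique modulo $J^\perp$, and $u\notin J^\perp$. Since $\gamma_e(\mm J)=0$, we have $\mm u\subset J^\perp\subset J$, so $J+\kk u$ is an ideal.

\begin{lemma}\label{lem:peel}
If $u$ represents $\gamma$ on $J$, then $\ord_\gamma u\ge e$. If moreover $u\in J$, then $\ord_\gamma u>e$.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $at^{e'}$ be the leading term of $\gamma(u)$, so that $e'\le e$. Put $c=\codim J$ and $s=\rk(\varphi|J)$, so that $r=2c+s$. Define
\[
\chi=\varphi-a^{-1}\sum_{i\le e+e'}t^{\,i-e-e'}\gamma_i,\qquad
\varphi_t=\chi+a^{-1}t^{-e-e'}\gamma .
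\]
Then $\varphi_t$ takes values in $\kk[[t]]$, we have $\varphi_0=\varphi$, and $\chi(uJ)=0$.

If $e'<e$, then $u\notin J$ and $\chi=\varphi$ on $J^2$. Hence $\rk(\chi|J+\kk u)\le s+1$, and \eqref{eq:rank} gives $\rk\chi\le2(c-1)+s+1=r-1$.

If $e'=e$ and $u\in J$, then $\chi(hh')=\varphi(hh')-a^{-1}\gamma_e(h)\gamma_e(h')$ for $h,h'\in J$. We have $\gamma_e(J^\perp)=\varphi(uJ^\perp)=0$, so the radical of this form contains $J^\perp+\kk u$. Hence $\rk(\chi|J)\le s-1$, and again $\rk\chi\le r-1$.

In both cases Lemma~\ref{lem:limit} shows that $A$ is cleavable, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pair}
If $w,w'\in J$ represent arcs $\gamma,\gamma'$ on $J$, then $\varphi(ww')=0$.
\end{lemma}

\begin{proof}
Let $e'=\ord_{\gamma'}J$, and let $v,v'$ be the restrictions of $\gamma_e,\gamma'_{e'}$ to $J$. Both vanish on $J^\perp$. Lemma~\ref{lem:peel} gives $v(w)=v'(w')=0$. Put $b=\varphi(ww')=v(w')=v'(w)$.

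Consider $\varphi_\varepsilon=\varphi+\varepsilon\gamma'_{2e'}$ for $\varepsilon\in\kk$. On $J\times J$ it equals $\varphi(hh')+\varepsilon v'(h)v'(h')$, so its rank on $J$ is at most that of $\varphi$. By \eqref{eq:rank} and semicontinuity, for general $\varepsilon$ the form $\varphi_\varepsilon$ has rank $r$ and $J$ is coisotropic for it. Its algebra is then uncleavable, because $A$ is a limit of these algebras.

With respect to $\varphi_\varepsilon$, the element $w-\varepsilon bw'\in J$ represents $\gamma$ on $J$. Lemma~\ref{lem:peel} gives $0=v(w-\varepsilon bw')=-\varepsilon b^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}, Part 1]
The ideal $\mm$ is coisotropic, since $r\ge2$. Choose $J$ minimal among the integrally closed coisotropic ideals. It contains $\bar I$; suppose that $J\ne\bar I$. Then there is an arc $\gamma$ with $e=\ord_\gamma J<\ord_\gamma I$. Let $u$ represent it on $J$.

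Suppose that $u\in J$. The ideal $J'=\{h\in J\mid\ord_\gamma h>e\}$ is integrally closed, and $J'^\perp=J^\perp+\kk u$. We have $\gamma_e(J^\perp)=0$, and $u\in J'$ by Lemma~\ref{lem:peel}. Thus $J'$ is coisotropic, which contradicts minimality.

Suppose that $u\notin J$. The ideal $J^+=J+\kk u$ is coisotropic, and $\ord_\gamma J^+=e$ by Lemma~\ref{lem:peel}. Let $w$ represent $\gamma$ on $J^+$. Then $w-u\in J^\perp\subset J$, so $w\in J^+$. As $J$ is integrally closed, there is an arc $\gamma'$ with $e'=\ord_{\gamma'}u<\ord_{\gamma'}J$. Let $w'$ represent $\gamma'$ on $J^+$. Since $\gamma'_{e'}(J)=0$, we have $w'\in J^\perp\subset J^+$. Finally
\[
\varphi(ww')=\gamma'_{e'}(w)=\gamma'_{e'}(u)\ne0,
\]
which contradicts Lemma~\ref{lem:pair} for $J^+$.

Hence $\bar I=J$ is coisotropic. The bound on the degree is the equality case of \eqref{eq:rank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}, Part 2]
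We work locally and write $\qq=(f_1,\dots,f_n)$. Since $A$ is not a complete intersection, $\qq\ne I$. By linkage, $L=\qq:I$ equals $\qq+(g)$ for some $g\in\mm\setminus\qq$, and $I=\qq:g$. In particular $r=e(\qq)-\dim S/L$.

The ideal $L$ is not a complete intersection. Otherwise, after renumbering, $L=(g,f_2,\dots,f_n)$ and $\qq=(ag,f_2,\dots,f_n)$ for some $a$. Then $I=(a,f_2,\dots,f_n)$ would be a complete intersection.

Suppose that $g\notin\bar\qq$, so that $e(L)<e(\qq)$. Choose $c_i\in\kk$ such that the elements $f_i+c_ig$ generate a reduction of $L$. The algebra
\[
B=\kk[[x_1,\dots,x_n,t]]/(f_1+tc_1g,\dots,f_n+tc_ng)
\]
is finite and flat over $\kk[[t]]$. It surjects onto $(S/L)[[t]]$ with kernel $gB$. So $gB\simeq B/(0:g)$ is flat, with special fiber $L/\qq\simeq A$.

The part of its generic fiber supported at the origin has degree
\[
\dim_K K[[x]]/(f_i+tc_ig)_i-\dim S/L,\qquad K=\kk((t)).
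\]
This number is positive, because $L$ is not a complete intersection. By semicontinuity, comparing with $t=1$, it is at most $e(L)-\dim S/L<r$. Thus the generic fiber is reducible, a contradiction.
\end{proof}

\begin{corollary}\label{cor:colon}
Let $J=\bar I$ and let $\qq\subset I$ be a parameter ideal which is a reduction of $J$. Then $\qq:J\subset I$ and $\qq:J^2\subset J$.
\end{corollary}

\begin{proof}
By Part~2 we have $\qq:J\subset\qq:(\qq:I)=I$. Hence $\qq:J^2\subset I:J\subset J$ by Part~1.
\end{proof}

\section{Colength estimates in four and five variables}\label{sec:colength}

Keep $J$ and $\qq$ as in Corollary~\ref{cor:colon} and assume $n\ge3$. Fix a monomial order refining the degree, and let $\ini(h)$ be the \emph{smallest} monomial of $h$. Monomials outside $\ini(J)$ are called \emph{standard}. Their number is the colength of $J$. Put $\one=(1,\dots,1)$.

\begin{lemma}\label{lem:weights}
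For every standard monomial $x^w$ there is a weight $\omega\in\mathbb R_{>0}^n$ such that $\omega\cdot(w+\one)\le n-2$ and all monomials of weight less than $1$ are standard.
\end{lemma}

\begin{proof}
Let $\Pi$ be the Newton polyhedron of $\ini(J)$. It is enough to show that $w+\one$ is not in the interior of $(n-2)\Pi$. A separating linear form, scaled to have minimum $1$ on $\Pi$, is then the required $\omega$. Its entries are positive because $\ini(J)$ contains a power of each variable.

We use only the ideal $\ini(J)$ and the relations $J^{c+1}=\qq J^c$ and $\qq:J^2\subset J$. These are finitely many rank conditions modulo a fixed power of $\mm$, so they survive specialization to positive characteristic. Thus we may assume that $\kk$ has characteristic $p>0$.

Suppose that $w+\one$ is an interior point of $(n-2)\Pi$. Then for a large power $q$ of $p$, some product of $(n-2)q+c$ monomials of $\ini(J)$ divides $x^{qw+(q-1)\one}$. So there is $h\in J^{(n-2)q+c}$ with $\ini(h)=x^{qw+(q-1)\one}$. Write $h=\sum_\mu h_\mu^qx^\mu$, where $0\le\mu_i<q$. For $y\in J^2$ we have
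\[
y^qh\in J^{nq+c}\subset\qq^{nq}\subset\qq^{[q]},
\]
where $\qq^{[q]}$ is the Frobenius power. The $x^\mu$ form a basis of $S$ over the subring of $q$-th powers, so $yh_\mu\in\qq$ for all $\mu$. Hence $h_\mu\in\qq:J^2\subset J$. But $\ini(h_{(q-1)\one})=x^w$ is standard, a contradiction.
\end{proof}

Apply the lemma to a standard monomial of maximal degree $D$, and number the variables so that $\omega_1\le\dots\le\omega_n$. Write $|\omega|=\sum\omega_i$. Since $x_1^{D+1}$ is not standard, we get
\begin{equation}\label{eq:weights}
(D+1)\omega_1\ge1,\qquad D\omega_1+|\omega|\le n-2,\qquad\omega_2+\dots+\omega_n\le n-3.
\end{equation}

\begin{proposition}\label{prop:four}
If $n=4$, then $J=\mm^3$ or $\dim S/J\ge24$.
\end{proposition}

\begin{proof}
By \eqref{eq:weights} we have $(D+4)/(D+1)\le2$, so $D\ge2$. If $D=2$, then all $\omega_i$ equal $1/3$, and $J=\mm^3$. Let $D\ge3$. Then $|\omega|\le5/4$ and $\omega_2+\omega_3+\omega_4\le1$. We count monomials of weight less than $1$.

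Suppose that $\omega_4\ge1/2$, so that $\omega_2+\omega_3\le1/2$. The four monomials $x_4,x_1x_4,x_2x_4,x_3x_4$ are standard. If $\omega_3<1/3$, then so are the $20$ monomials of degree at most $3$ in $x_1,x_2,x_3$. Otherwise $\omega_2\le1/6$, and the $21$ monomials of degree at most $5$ in $x_1,x_2$ are standard.

Suppose that $\omega_4<1/2$. All $15$ monomials of degree at most $2$ are standard. If $\omega_2\le1/4$, then so are the ten cubics $x_ix_jx_k$ with $i,j\le2$. Otherwise $\omega_1+\omega_3+\omega_4<1$, and the nine cubics $x_1x_jx_k$ with $j\le3$ are standard.
\end{proof}

\begin{proposition}\label{prop:five}
If $n=5$ and $J\subsetneq\mm^2$, then $\dim S/J\ge12$.
\end{proposition}

\begin{proof}
Here $D\ge2$ and $\omega_2+\dots+\omega_5\le2$. We need six standard monomials of degree at least two. If $\omega_3<1/2$, take the quadrics in $x_1,x_2,x_3$. If $\omega_2<1/2\le\omega_3$, then $\omega_2+\omega_4<\omega_3+\omega_5$, so $\omega_2+\omega_4<1$. In this case take the seven quadrics $x_ix_j$ with $i\le2$, $j\le4$.

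In the remaining case $\omega_2=\dots=\omega_5=1/2$ and $\omega_1=1/(D+1)$. The five quadrics $x_1x_j$ are standard. Suppose that there are no other standard monomials of degree at least two. Lemma~\ref{lem:weights} for $x_1x_2$ then gives a weight with $\omega'_1\ge1/3$, with $\omega'_j\ge1/2$ for $j\ge2$, and with $\omega'_1+\omega'_2+|\omega'|\le3$. But this sum is at least $19/6$.
\end{proof}

\section{Three families of compressed algebras}\label{sec:compressed}

Let $\mathcal C(n,e)$ be the set of linear forms on $S/\mm^{2e}$ of rank $2\dim S/\mm^e$. By \eqref{eq:rank} this rank is the largest possible, so $\mathcal C(n,e)$ is open in a vector space. To prove that all its members are cleavable, it is therefore enough to treat a general one. For $P\in\kk^n$ we write $P^{[j]}$ for the restriction of $\ev_P$ to $S_j$.

The following lemma consists of two cases of the Alexander--Hirschowitz theorem \cite{AH}. We include a proof valid in all characteristics.

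\begin{lemma}\label{lem:AH}
No nonzero cubic on $\PP^4$ is double at $8$ general points. No nonzero quintic on $\PP^3$ is double at $14$ general points.
\end{lemma}

\begin{proof}
A cubic double at the coordinate points of $\PP^4$ has the form $x_1\cdots x_5\,Q(x_1^{-1},\dots,x_5^{-1})$, where $Q$ is a quadric through the coordinate points. Three more general double points make $Q$ a binary quadric with five distinct roots, so $Q=0$. The same substitution shows that no cubic on $\PP^3$ is double at five general points.

In the plane, quadratic transformations reduce the systems $(5;2^7)$ and $(4;2^4)$ to $(2;2,1^3)$ and $(2;2)$. So these spaces of forms have dimensions $0$ and $3$.

We claim that the quartics on $\PP^3$ double at seven general points form a space of dimension at most $7$. Specialize four of the points into a plane $H$. The restrictions to $H$ span at most three dimensions. The quartics containing $H$ correspond to cubics double at three points and passing through four general points of $H$. The cubics double at three points form a space of dimension $8$, whose restriction to $H$ has dimension $7$. So the four points leave dimension $4$, and the claim follows.

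Finally, specialize seven of the $14$ points into $H$. A quintic as in the statement contains $H$. The residual quartic is double at seven general points and passes through seven general points of $H$. The space of quartics from the claim restricts injectively to $H$, by the first paragraph. So the residual quartic is zero.
\end{proof}

\begin{proposition}\label{prop:gale}
All algebras in $\mathcal C(5,2)$ and in $\mathcal C(4,3)$ are cleavable.
\end{proposition}

\begin{proof}
Let $(n,e,N)$ be $(5,2,8)$ or $(4,3,14)$. By Lemma~\ref{lem:AH}, the map $(\lambda_i,P_i)_{i\le N}\mapsto\sum\lambda_iP_i^{[j]}$ has surjective differential at a general point, for $j=2e-1$ and for $j=2e-2$. So a general $\varphi\in\mathcal C(n,e)$ restricts to $\sum\lambda_iP_i^{[2e-1]}$ on $S_{2e-1}$, with general $\lambda_i$ and $P_i$.

Let $L\subset\kk^N$ be the space of values of $S_{e-1}$ at the points $P_i$. Its dimension $\ell$ is $5$ or $10$, and its orthogonal complement $L^\perp$ has dimension $3$ or $4$. The equations
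\[
\sum_i\mu_ia_ib_i=0\quad\text{for all }a,b\in L^\perp
\]
impose at most $6<8$, respectively $10<14$, conditions on $\mu\in\kk^N$. So they have nonzero solutions. If one coordinate vanished on all solutions for general points, then by symmetry every coordinate would. Hence there is a solution with all $\mu_i\ne0$.

Replace $P_i$ by $\lambda_i\mu_iP_i$, and rescale $\lambda_i$ to keep $\sum\lambda_iP_i^{[2e-1]}$ unchanged. In terms of the old points, the new form $G=\sum\lambda_iP_i^{[2e-2]}$ induces on $S_{e-1}\simeq L$ the bilinear form $\sum\mu_i^{-1}a_ib_i$. Its radical contains the subspace $\mu L^\perp\subset L$, so its rank is at most $2\ell-N$.

By surjectivity of the differential, choose $\lambda_i(t)$ and $P_i(t)$, equal to $\lambda_i$ and $P_i$ at $t=0$, with
\[
\sum\lambda_i(t)P_i(t)^{[2e-2]}\equiv G+t\,\varphi|_{S_{2e-2}}\pmod{t^2}.
\]
Put $\eta=t^{1-2e}\sum\lambda_i(t)\ev_{tP_i(t)}$. Define $\chi$ to be $\varphi-\eta$ in degrees below $2e-2$, to be $-t^{-1}G$ in degree $2e-2$, and to be zero in higher degrees. Then $\varphi_t=\chi+\eta$ is regular at $t=0$ and $\varphi_0=\varphi$. By \eqref{eq:rank},
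\[
\rk\chi+N\le2\dim S/\mm^{e-1}+2\ell=2\dim S/\mm^e .
\]
Lemma~\ref{lem:limit} applies.
\end{proof}

\begin{lemma}\label{lem:sixteen}
There are $16$ points $P_i\in\kk^8$ with a relation $\sum\lambda_iP_i^{[2]}=0$, where all $\lambda_i\ne0$, such that no nonzero cubic is double at all of them.
\end{lemma}

\begin{proof}
Index the coordinates by $G=\mathbb F_2^3$. The first eight points are the coordinate vectors $e_g$. A cubic double at these is a combination of squarefree monomials $x_T$, where $T\subset G$ is a triple.

\emph{Characteristic $\ne2$.} Add the eight characters $\xi=(\xi(g))_g$ of $G$. We have $\sum\xi^{[2]}=8\sum e_g^{[2]}$. The characters act by sign changes and preserve the configuration, so it is enough to consider eigenvectors $C=\sum c_Tx_T$. The sum then runs over the seven triples with a fixed sum $g_0$, and any two of these share exactly one element. Double vanishing at $(1,\dots,1)$ gives $\sum_Tc_T=0$ and $\sum_{T\ni g}c_T=0$ for all $g$. Summing the latter over $g\in T_0$ gives $2c_{T_0}=0$. So $C=0$.

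\emph{Characteristic $2$.} Fix a subgroup $H_0$ of order four and put $Q=G\setminus H_0$. Add the eight translates of
\[
u=we_0+\sum_{p\in Q}a_pe_p,
\]
where $w$ and the $a_p$ are general. We have $\sum_g(gu)^{[2]}=(w+\sum a_p)^2\sum_g e_g^{[2]}$. If a nonzero cubic is double at all sixteen points, then so is a translation-invariant one, because $G$ is a $2$-group. It has the form
\[
C=\sum_Hc_H\bigl(\sigma_3(x_g:g\in H)+\sigma_3(x_g:g\notin H)\bigr).
\]
Here $H$ runs over the subgroups of order four and $\sigma_i$ is the elementary symmetric polynomial. Each $H\ne H_0$ equals $\{0,p+p',p,p'\}$ for a pair $\{p,p'\}\subset Q$. Put $b_{pp'}=c_Ha_pa_{p'}$. The partial derivatives at $u$ with respect to $x_p$, for $p\in Q$, and to $x_0$ give
\[
c_{H_0}a_p\,\sigma_2(a_{p'}:p'\ne p)+w\sum_{p'\ne p}b_{pp'}=0,\qquad\sum_{\{p,p'\}}b_{pp'}=0 .
\]
Summing the first equations over $p$ gives $c_{H_0}\sigma_3(a)=0$, so $c_{H_0}=0$. The equations now show that complementary pairs have the same value of $b$. Thus $b_{pp'}=b_y$ depends only on $y=p+p'\in H_0\setminus\{0\}$. The derivative with respect to $x_y$ gives
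\[
w\Bigl(\sum_pa_p^{-1}\Bigr)b_y+\sum_{y'\ne y}\rho_{y'}b_{y'}=0,
\]
where the $\rho_{y'}$ depend only on $a$. The determinant of these three equations has degree three in $w$, so it is nonzero. Hence $C=0$.
\end{proof}

\begin{proposition}\label{prop:seven}
All algebras in $\mathcal C(7,2)$ are cleavable.
\end{proposition}

\begin{proof}
Choose an affine chart $\A^7\subset\PP^7$ which contains the points of Lemma~\ref{lem:sixteen}, with none of them at the origin. Consider the map
\[
\Phi\colon\bigl(\kk\times(\A^7\setminus\{0\})\bigr)^{16}\to(S_{\le3})^\vee,\qquad(\lambda_i,p_i)\mapsto\sum\lambda_i\ev_{p_i}.
\]
By the lemma, $\Phi$ is smooth at some point whose image vanishes on $S_{\le2}$. Smooth maps are open, so $\Phi$ has a smooth point over a general form vanishing on $S_{\le2}$.

Let $\varphi\in\mathcal C(7,2)$ be general and let $\varphi^{(j)}$ be its restriction to $S_j$. By smoothness, the curve $\sum_{j\le3}t^{3-j}\varphi^{(j)}$ lifts to a $\kk[[t]]$-point $(\lambda_i(t),p_i(t))$. Then $\varphi_t=t^{-3}\sum\lambda_i(t)\ev_{tp_i(t)}$ agrees with $\varphi$ on $S_{\le3}$ and is divisible by $t$ on $\mm^4$. Apply Lemma~\ref{lem:limit} with $\chi=0$.
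\end{proof}

\section{Algebras of degree at most $2n+7$}\label{sec:small}

In higher embedding dimension, Part~1 of Theorem~\ref{thm:structure} is enough. We begin with a lemma from linear algebra.

\begin{lemma}\label{lem:rankone}
Let $U\subset V$ be finite-dimensional spaces with $\dim V/U\le1$, and let $\psi\ne0$ be a linear form on $U^2V^2\subset\operatorname{Sym}^4V$. Let $M$ be the quotient of $UV$ by the radical of $(h,h')\mapsto\psi(hh')$. Suppose that $\dim M\le3$, or that $U=V$ and $\dim M\le5$. Then some element of $M^\vee$ has rank one as a bilinear form on $U\times V$.
\end{lemma}

\begin{proof}
Suppose not. We first show that for $b\in U$ the subspace $bV\subset M$ is zero or has dimension at least three. Let $R$ be the kernel of $b\colon V\to M$. For $c\in V\setminus R$, the form $v_c(b',c')=\psi(bcb'c')$ is a nonzero element of $M^\vee$. It vanishes when $c'\in R$. If $c\in U$, it also vanishes when $b'\in U\cap R$.

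If $\dim V/R=1$, then $v_c$ has rank one. Let $\dim V/R=2$, so that $U\not\subset R$. If $U/(U\cap R)$ is a line, then $v_c$ has rank one for $c\in U\setminus R$. Otherwise the $v_c$ with $c\in U$ form a pencil of $2\times2$ matrices, which has a singular member. This proves the claim.

Let $\bar U$ and $\bar V$ be the quotients of $U$ and $V$ by the kernels of the multiplication $U\times V\to M$. Then $\dim\bar V\ge3$ by the claim, and $\dim\bar U\ge2$ because there is no form of rank one. If $U=V$ and $\dim\bar V=3$, then $\dim M\le4$. Indeed, otherwise the kernel of $\operatorname{Sym}^2\bar V\to M$ is spanned by at most one conic, and evaluation at a point of that conic has rank one. In all cases
\[
\dim M\le\dim\bar U+\dim\bar V-2 .
\]
So the kernel of $\bar U\otimes\bar V\to M$ meets the Segre variety: there are nonzero $b\in\bar U$ and $c\in\bar V$ with $bc=0$ in $M$. The nonzero subspaces $bV$ and $cU$ of $M$ are then orthogonal. This gives $\dim M\ge3+1$, and $\dim M\ge3+3$ when $U=V$, a contradiction.
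\end{proof}

\begin{proposition}\label{prop:small}
Let $A$ be an uncleavable Gorenstein algebra of embedding dimension $n\ge6$ and degree $r\le2n+7$. Then its Hilbert function is $(1,n,n,1)$.
\end{proposition}

\begin{proof}
Write $A=S/I$ with $I\subset\mm^2$, and let $\varphi$ be a dual generator. Put $J=\bar I$, $j=\dim\mm^2/J$ and $s=\rk(\varphi|J)$. By Theorem~\ref{thm:structure} we have $r=2(n+1+j)+s$, so
\[
2j+s\le5 .
\]
If $j=s=0$, then $\varphi(\mm^4)=0$ and $r=2n+2$, which is the claim. Suppose that $(j,s)\ne(0,0)$.

\emph{Step 1: the ideal $J$.} On the blow-up of the origin, with exceptional divisor $E$, the ideal $J$ generates $\mathcal I_B(-2E)$ for some subscheme $B$. Since $J$ is integrally closed, it consists of all elements of $\mm^2$ which vanish on $B$ as sections of $\mathcal O(-2E)$. A subscheme of degree at most three imposes independent conditions on $\mm^2$. As $j\le2$, it follows that $B$ is finite of degree $j$.

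If $j=0$, then $J=\mm^2$ and we put $U=S_1$. Otherwise $B$ is a point, a tangent vector transversal to $E$, two points, or a tangent vector to $E$. After a formal change of coordinates, $J$ is the corresponding ideal in the table below. There $U$ is the span of the variables which do not appear in the bracket.
\[
\begin{array}{llll}
\toprule
J&\text{weights}&u&\Gamma\\
\midrule
(x^3)+U\mm&x:1,\ U:2&x^2&U^2\\
(x^4)+U\mm&x:1,\ U:3&x^3&U^2\\
(x^3,xz,z^3)+U\mm&x:1,\ z:2,\ U:2&x^2&U^2+zU+\kk z^3\\
(x^3,x^2z,z^2)+U\mm&x:2,\ z:3,\ U:4&xz&U^2+zU+\kk x^2z\\
\bottomrule
\end{array}
\]
In each row the generators of least weight are $n$ algebraically independent monomials, and the other generators span $\Gamma$. Take the parts of least weight in $J^{c+1}=IJ^c$. This shows that $I$ surjects onto the span of those $n$ monomials. By Nakayama's lemma, $J=I+\Gamma S$.

In each row $u\notin J$ and $u\Gamma\subset J^2$. Since $J$ is coisotropic, $\varphi(uJ)\ne0$. Hence $\varphi(J^2)\ne0$. So $s\ge1$ in all cases.

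\emph{Step 2: a contradiction.} Choose $a\in S$ such that $\psi=\varphi(a\,\cdot)$ is nonzero on $J^2$ and zero on $\mm J^2$. Let $M$ be the quotient of $J$ by the radical of $\psi$ on $J$. Then $1\le\dim M\le s$, and every $v\in M^\vee$ vanishes on $I+\mm J$. For $j>0$ the space $M$ is spanned by $\Gamma$.

Let $h_2$ denote the quadratic part of $h\in J$. It is enough to find a point $P\in\kk^n$, not annihilated by $U$, such that $h\mapsto h_2(P)$ lies in $M^\vee$. Along the line through $P$ we then have $\ord J=2<\ord I$, which is impossible as $J=\bar I$.

If $j=0$, apply Lemma~\ref{lem:rankone} with $U=V=S_1$. A symmetric form of rank one is the evaluation at a point $P$, as required.

If $j=1$, then $\dim M\le3$ and $M$ is spanned by $U^2$. Lemma~\ref{lem:rankone} with $V=S_1$ gives $v\in M^\vee$ with $v(bc)=\alpha(b)c(P)$ for $b\in U$ and $c\in V$. This form is nonzero and symmetric on $U\times U$, so $\alpha$ is a nonzero multiple of the evaluation at $P$. Moreover $v=\psi(h\,\cdot)$ for some $h\in U^2$, and $U^2\mm^3\subset\mm J^2$. So $v(\mm^3)=0$, and $P$ is as required.

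If $j=2$, then $\dim M=1$, so $\psi(hh')=v(h)v(h')$ on $J\times J$ for some $v\in M^\vee$. Put $\Gamma'=\Gamma$, except in the third row, where $\Gamma'$ is obtained from $\Gamma$ by exchanging $x$ and $z$. Both $\Gamma$ and $\Gamma'$ span $M$, and the table gives $\Gamma\Gamma'\subset U^2J+\mm J^2$. Hence $v(U^2)\ne0$. Since $v(bb')^2=v(b^2)v(b'^2)$ for $b,b'\in U$, there is $b\in U$ with $v(b^2)\ne0$. Define $P$ by $c(P)=v(bc)$ for $c\in S_1$. Using $b^2\mm^3\subset\mm J^2$ again, we get
\[
v(b^2)v(h)=\psi(b^2h)=h_2(P)\quad\text{for all }h\in J.
\]
So $P$ is as required.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:components}}\label{sec:proofs}

We first collect the results on uncleavable algebras.

\begin{theorem}\label{thm:uncleavable}
Let $A$ be an uncleavable Gorenstein algebra of degree $r\ge2$ and embedding dimension $m$.
\begin{enumerate}
\item If $m\le4$, then $r\ge48$.
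\item If $m=5$, then $r\ge24$.
\item If $m\ge6$, then either $r\ge2m+8$, or $m\ne7$ and $A$ has Hilbert function $(1,m,m,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 3 follows from Propositions~\ref{prop:small} and~\ref{prop:seven}. For the other parts write $A=S/I$ with $n=\max(m,4)$, and take $J$ and $\qq$ as in Corollary~\ref{cor:colon}. We have $r\ge2\dim S/J$. By Propositions~\ref{prop:four} and~\ref{prop:five}, it remains to exclude $J=\mm^e$ for $(n,e)=(4,3)$ and $(5,2)$.

In these cases the initial forms of the generators of $\qq$ are a regular sequence of forms of degree $e$. So $\qq$ contains $\mm^{n(e-1)+1}=\mm^{3e}$. Then $I\supset\qq:J\supset\mm^{2e}$, and the dual generator of $A$ lies in $\mathcal C(n,e)$. This contradicts Proposition~\ref{prop:gale}.
\end{proof}

A general point of any component of $\HG_r(\A^n)$ is a disjoint union of uncleavable schemes. To see this, take a point which lies on no other component and has the largest possible number of connected components. Cleaving one of them would increase this number.

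\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\kk$ is algebraically closed. In each of the three ranges, Theorem~\ref{thm:uncleavable} shows that the only uncleavable scheme is the reduced point. So a general point of every component is reduced.

A reducible or cleavable Gorenstein scheme of degree $14$ is therefore smoothable. An uncleavable one has Hilbert function $(1,6,6,1)$, again by Theorem~\ref{thm:uncleavable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
By Theorem~\ref{thm:uncleavable}, an uncleavable Gorenstein scheme of degree at most $19$ is a reduced point or has Hilbert function $(1,6,6,1)$ or $(1,8,8,1)$. At most one nonreduced such scheme fits into degree $19$. The loci $\mathcal Z_m$ are irreducible, so every component is on the list.

In every characteristic, the schemes with Hilbert function $(1,6,6,1)$ are dense in a component of $\HG_{14}(\A^6)$ of dimension $76$, see \cite[Section~5.6]{J}. So a general one is uncleavable.

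In $\HG_{18}(\A^8)$, the schemes with Hilbert function $(1,8,8,1)$ form a family of dimension $\binom{11}{3}-18+8=155$. The smoothable component has dimension $144$, and $\mathcal Z_6$ has dimension $76+2\cdot14+4\cdot8=136$. These two loci contain all cleavable schemes of degree $18$. So a general scheme with Hilbert function $(1,8,8,1)$ is uncleavable.

For a disjoint union of uncleavable schemes, the degrees of the connected components are unchanged under small deformations. Hence none of the listed loci is contained in another.
\end{proof}

\section{An example of nonsmoothable schemes}\label{sec:example}

We end with a refinement of the dimension count of \cite{Ia,BB}.

\begin{proposition}
The scheme $\HG_r(\A^4)$ is reducible for all $r\ge138$.
\end{proposition}

\begin{proof}
For a nonzero quartic form $Q$ put $J_Q=\mm^5+(Q)$. This ideal has colength $69$, and $J_Q^2$ has colength $715-56-1=658$. The pairs $([Q],\varphi)$ with $\varphi(J_Q^2)=0$ form an irreducible variety of dimension $34+658=692$. On it we have $\rk\varphi\le138$, by \eqref{eq:rank}.

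Take $34$ general points $P_i\in\kk^4$, let $Q$ be the unique quartic through them, and let $\varphi=\sum P_i^{[9]}$, extended by zero in other degrees. The associated algebra has Hilbert function $(1,4,10,20,34,34,20,10,4,1)$ and degree $138$. So for a general pair we have $\rk\varphi=138$, and $Q$ spans the kernel of the pairing $S_4\times S_5\to\kk$ defined by $\varphi$. In particular $\varphi$ determines $[Q]$.

Each ideal has a $138$-dimensional family of dual generators. After adding translations, we obtain a family of subschemes of dimension at least $692-138+4=558>4\cdot138$. Its general member is not smoothable. Adding reduced points gives the claim for larger $r$.
\end{proof}

\end{document}
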